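\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[alphabetic]{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\title[Monodromy of order five]
{Milnor fibers of line arrangements with monodromy eigenvalues of order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for an arrangement of at most $64$ complex lines, not all concurrent,
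no primitive fifth root of unity is an eigenvalue of the monodromy on the first cohomology of the Milnor fiber.
Together with a theorem of Xie--Yu--Zheng this gives, in that range, the bound $4$ on the orders of the eigenvalues
conjectured by Papadima and Suciu.
For larger arrangements we obtain only a necessary condition.
The proof compares two holomorphic $1$-forms lying in Galois conjugate eigenspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an arrangement of $n$ distinct lines in $\bP^2 = \bP^2_{\bC}$, not all passing through one point,
and let $f$ be its reduced equation.
The Milnor fiber $F = \{f = 1\} \subset \bC^3$ has a monodromy automorphism, the multiplication by $e^{2\pi i/n}$.
We are interested in the eigenvalues of the monodromy on $H^1(F,\bC)$, which we call the \emph{eigenvalues of $\cA$}.

A conjecture of Papadima--Suciu \cite{PS}*{Conjecture 1.9} predicts that no eigenvalue has prime power order larger than $4$.
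It also predicts the multiplicities of the remaining eigenvalues; for the eigenvalue $-1$ that prediction is false \cite{Yoshinaga}.
Xie--Yu--Zheng \cite{XYZ} recently proved that every eigenvalue of $\cA$ has order at most $5$.
As far as orders are concerned, the open case is therefore order $5$.

We exclude this case for arrangements of moderate size.

\begin{thm} \label{thm:main}
If $\cA$ has an eigenvalue of order $5$, then $n \geq 65$.
\end{thm}

With \cite{XYZ} this implies the following.

\begin{cor} \label{cor:main}
If $n \leq 64$, then every eigenvalue of $\cA$ has order at most $4$.
\end{cor}

We do not settle the problem for $n \geq 65$.
What we can prove for all $n$ is the following alternative.
Here $m_p$ denotes the number of lines of $\cA$ through a point $p$.

\begin{thm} \label{thm:alternative}
If $\cA$ has an eigenvalue of order $5$, then at least one of the following holds.

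\textup{(1)} At least $3n/5 + 3$ lines $\ell \in \cA$ satisfy $\sum_{p \in \ell,\; 5 \mid m_p} m_p > n$.

\textup{(2)} There are a factorization $f = f_1 f_2 f_3$ and an identity
\[
f_1 g_1^5 + f_2 g_2^5 + f_3^2 g_3^5 = 0
\quad \text{or} \quad
f_1 g_1^5 + f_2^3 g_2^5 + f_3^3 g_3^5 = 0,
\]
whose terms define three distinct members of a pencil of plane curves with irreducible general member.
\end{thm}

The main point of the proof is that the monodromy acts on rational cohomology,
so that the four primitive fifth roots of unity occur together.
This gives two holomorphic $1$-forms with different characters on the cyclic cover of degree $5$ branched along $\cA$ (Lemma \ref{lem:two forms}).
If their wedge product is nonzero, we get (1) by counting the lines on which it vanishes (Proposition \ref{prop:wedge}).
If it is zero, we get (2) (Proposition \ref{prop:three fibers}).
For Theorem \ref{thm:main} we also count the singular points of the foliation defined by the second form.
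For $n \leq 60$ the count forces this form to vanish along a curve of degree at least $n/5 - 2$,
and we show that this is impossible in both cases.

The bound $4$ in Corollary \ref{cor:main} is attained.
In Section \ref{sec:examples} we recall this and explain where the method stops.

\section{Incidence inequalities}

A \emph{multiple point} of $\cA$ is a point with $m_p \geq 2$.
We denote by $n_\ell$ the number of multiple points on $\ell \in \cA$.
Since any two lines meet once, we have
\begin{equation} \label{eq:count}
n_\ell = n - 1 - \sum_{p \in \ell} (m_p - 2),
\qquad
\sum_\ell n_\ell = n(n-1) - \sum_p m_p(m_p - 2),
\end{equation}
where $p$ runs over multiple points.

The results of this section are not new.
The first one combines a balanced metric with a trace inequality,
as in the rank bounds of Dvir--Saraf--Wigderson \cite{DSW}.

\begin{lem} \label{lem:frame}
Assume $n \geq 4$ and $m_p < 2n/3$ for all $p$.
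Then there are numbers $t_{\ell\ell'} \in [0,1]$ \textup{(}$\ell,\ell' \in \cA$\textup{)} with $t_{\ell\ell} = 1$ such that:

\textup{(1)} $\sum_{\ell,\ell' \in S} t_{\ell\ell'} \geq \lvert S \rvert^2/3$ for every $S \subset \cA$, with equality for $S = \cA$.

\textup{(2)} $\sum_{\ell,\ell' \ni p} t_{\ell\ell'} \geq m_p^2/2$ for every point $p$.
\end{lem}

\begin{proof}
By \cite{GIT}*{Proposition 3.4} the assumption says that $\cA$ is a stable configuration of points in the dual plane.
By the Kempf--Ness theorem \cite{GIT}*{Theorem 8.3} its orbit contains a zero of the moment map.
In other words, there is a Hermitian inner product on the space of linear forms
for which unit equations $v_\ell$ of the lines satisfy $\sum_\ell v_\ell v_\ell^* = (n/3)\,\mathrm{id}$.
Put $t_{\ell\ell'} = \lvert \langle v_\ell, v_{\ell'} \rangle \rvert^2$.
For $P = \sum_{\ell \in S} v_\ell v_\ell^* \neq 0$ we have
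\[
\sum_{\ell,\ell' \in S} t_{\ell\ell'} = \tr P^2 \geq (\tr P)^2 / \operatorname{rank} P,
\]
and both assertions follow.
\end{proof}

Summing (2) over the multiple points gives $\sum_p (m_p^2/2 - m_p) \leq n^2/3 - n$.
This is Langer's form \cite{Langer} of Hirzebruch's inequality:

\begin{cor} \label{cor:Langer}
Under the same assumption, $\sum_p m_p(m_p-2) \leq 2n(n-3)/3$.
Equivalently, the average of the $n_\ell$ is at least $n/3 + 1$.
\end{cor}

A \emph{foliation of degree $r$} on $\bP^2$ is given by a section of
$\Omega^1_{\bP^2}(r+2) \cong T_{\bP^2}(r-1)$ with isolated zeros.
Assertion (2) below is the count behind the bound of du Plessis--Wall \cite{dPW}.

\begin{lem} \label{lem:foliation}
Assume that all lines of $\cA$ are invariant under a foliation of degree $r$.

\textup{(1)} $n_\ell \leq r + 1$ for every $\ell \in \cA$.

\textup{(2)} $\sum_p \binom{m_p - 1}{2} \leq \binom{n-1}{2} - r(n-1-r)$, the sum being over multiple points.
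\end{lem}

\begin{proof}
(1) The foliation restricts to a nonzero section of $T_\ell(r-1) \cong \cO_\ell(r+1)$,
which vanishes at every multiple point on $\ell$.

(2) The sheaf $\mathcal E = T_{\bP^2}(-\log \cA)(-1)$ is locally free of rank $2$, and by \cite{Schenck}
\[
c_1(\mathcal E) = 1 - n, \qquad
c_2(\mathcal E) = \sum_p (m_p - 1) - (n-1) = \binom{n-1}{2} - \sum_p \binom{m_p-1}{2}.
\]
The foliation gives a section of $\mathcal E(r)$ with isolated zeros. Hence $c_2(\mathcal E(r)) \geq 0$.
\end{proof}

\section{Holomorphic $1$-forms on the cyclic cover} \label{sec:forms}

From here to the end of Section \ref{sec:proof} we assume that $\cA$ has an eigenvalue of order $5$.
Then $n = 5N$ for an integer $N$.
Let $\Sigma$ be the set of multiple points with $5 \mid m_p$, and write $m_p = 5k_p$ for $p \in \Sigma$.
We put
\[
\delta = \sum_{p \in \Sigma} k_p^2 - N^2, \qquad
\kappa = \sum_{p \in \Sigma} k_p(k_p - 1), \qquad
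B = \frac{5N(N-6)}{6}.
\]

Let $X$ be the blow-up of $\bP^2$ at $\Sigma$, with exceptional curves $E_p$,
and let $\Delta \subset X$ be the strict transform of $\{f = 0\}$.
Let $Y_0$ be the normalization of $X$ in the cyclic cover $w^5 = f$.
It is branched exactly along $\Delta$, and is singular only above the multiple points outside $\Sigma$.
Let $Y$ be its minimal resolution.
For $1 \leq j \leq 4$, let $V_j \subset H^0(Y,\Omega^1)$ be the subspace on which $\mu_5$ acts by the character of $w^j$.
Since $X$ is rational, $H^0(Y,\Omega^1) = \bigoplus_j V_j$.

The first step is a case of a purity theorem of Dimca--Papadima \cite{DP}.

\begin{lem} \label{lem:conjugate}
$V_1 \oplus V_4 \neq 0$ and $V_2 \oplus V_3 \neq 0$.
\end{lem}

\begin{proof}
The preimage $U \subset Y$ of the complement of the lines is the quotient of $F$ by the fifth power of the monodromy.
So $\mu_5$ acts non-trivially on $H^1(U,\bQ)$.
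Consider the exact sequence
\[
0 \to H^1(Y,\bQ) \to H^1(U,\bQ) \to H_2(Y \setminus U,\bQ) \to H^2(Y,\bQ).
\]
Each line is dominated by only one curve of $Y$.
Hence the non-invariant summand of $H_2(Y \setminus U,\bQ)$ lies in the span of the curves contracted in $\bP^2$,
and this span injects into $H^2(Y,\bQ)$.
It follows that $H^1(Y,\bQ) \neq 0$.
As this is a rational representation of $\mu_5$ without invariants, every non-trivial character occurs in $H^1(Y,\bC)$.
The assertion follows from the Hodge decomposition.
\end{proof}

\begin{lem} \label{lem:local}
Let $\omega \in V_j$ be nonzero.

\textup{(1)} $\omega = w^{j-5} \eta$ for some $\eta \in H^0(\bP^2, \Omega^1((5-j)N))$.

\textup{(2)} Near each point of $\{f = 0\} \setminus \Sigma$ we have $\omega = d(w^j h)$ for a unique holomorphic function $h$.

\textup{(3)} The restrictions of these functions to $\ell \in \cA$ form a rational section of $\cO_\ell(-jN)$,
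regular outside $\Sigma$ and with a pole of order at most $jk_p$ at $p \in \Sigma$.

\textup{(4)} Let $G$ be the divisorial part of the zero scheme of $\eta$.
Then $\eta$ defines a foliation of degree $(5-j)N - 2 - \deg G$ under which all lines of $\cA$ are invariant.
\end{lem}

\begin{proof}
(1) Near a smooth point of $\{f=0\}$ take coordinates $(x,y)$ with $y = f$.
Then $(x,w)$ are coordinates on $Y$, and $\omega = w^{j-5}(a\,dy + yb\,dx)$ with $a,b$ holomorphic in $(x,y)$.
So $\eta$ is regular in codimension one, hence regular.
We also see that its pull-back to each line of $\cA$ is zero.

(2) Take affine coordinates centered at a point $p$ of $\{f = 0\}$, and let $f_p$ be the product of the lines through $p$.
Absorbing a root of the unit $f/f_p$, we write
\[
\omega = f_p^{j/5 - 1} \sum_e \eta_e,
\]
where $\eta_e$ has homogeneous coefficients of degree $e-1$.
Since $\omega$ is closed, each term is closed.
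It has weight $\lambda_e = e - (5-j)m_p/5$ under the Euler field $\xi$.
The contraction $\iota_\xi \eta_e$ vanishes on the lines through $p$, so it is divisible by $f_p$.
If $p \notin \Sigma$ then $\lvert \lambda_e \rvert \geq 1/5$, and Cartan's formula gives
\[
\omega = d\Bigl( f_p^{j/5} \sum_e \frac{\iota_\xi \eta_e}{\lambda_e f_p} \Bigr).
\]
Uniqueness holds because $w^j h$ is not constant unless $h = 0$.

(3) By (2) we have
\begin{equation} \label{eq:eta}
\eta = \tfrac{j}{5}\, h\, df + f\, dh .
\end{equation}
So $h|_\ell$ is, up to a constant, the quotient of $\eta$ by $df$ as sections of twists of $\Omega^1_{\bP^2}|_\ell$.
Let $p \in \Sigma \cap \ell$.
The cover is unramified at a general point of $E_p$ and $\omega$ is regular there,
so $\eta_e = 0$ for $e < (5-j)k_p$.
Thus $\eta$ vanishes at $p$ to order at least $(5-j)k_p - 1$,
while $df$ vanishes along $\ell$ to order exactly $5k_p - 1$.

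(4) In the coordinates of (1) write $h = y^i h_0$ with $y \nmid h_0$.
Then $\eta = y^i((j/5+i)h_0\,dy + y\,dh_0)$, so the line remains invariant after division by $y^i$.
\end{proof}

The inequality $\delta \geq 0$ below is parallel to the semidefiniteness in Libgober--Yuzvinsky \cite{LY}.

\begin{lem} \label{lem:budget}
We have $\delta \geq 0$, and $m_p < 2n/3$ for all $p$. Moreover
\begin{equation} \label{eq:budget}
\tfrac{15}{2} \delta + 5\kappa \leq B .
\end{equation}
In particular $N \geq 6$.
\end{lem}

\begin{proof}
Take a nonzero $\omega$ in some $V_j$.
It restricts to zero on every curve of $Y$ lying over $\Delta$:
the curves dominating lines are rational, and for the other curves we use Lemma \ref{lem:local}(2).
So the pull-back of $\Delta$ is orthogonal to the class of $i\omega \wedge \overline\omega$,
which is a nonzero real $(1,1)$-class of square zero.
By the Hodge index theorem, $-25\delta = \Delta^2 \leq 0$.

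Suppose $m_{p_0} = n - u$ with $1 \leq u \leq n/3$.
A point $p \in \Sigma \setminus \{p_0\}$ lies on $m' \geq m_p - 1 \geq 4$ of the $u$ lines missing $p_0$,
so $m_p^2 \leq \frac{25}{12} m'(m'-1)$.
Therefore
\[
n^2 \leq \sum_{p \in \Sigma} m_p^2 \leq (n-u)^2 + \tfrac{25}{12} u^2 < n^2,
\]
which is absurd.

Now Corollary \ref{cor:Langer} applies, and it reads $\sum_p m_p(m_p-2) \leq 15N^2 + 2B$.
The points of $\Sigma$ contribute $15N^2 + 15\delta + 10\kappa$ to the left side.
\end{proof}

\begin{lem} \label{lem:two forms}
There are nonzero forms $\omega \in V_1$ and $\omega' \in V_j$ with $j \in \{2,3\}$.
If the degree of the foliation of $\omega'$ is written as $r = 3N - 2 - g$, then $0 \leq g \leq 4N/3 - 2$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:Langer} and Lemma \ref{lem:foliation}(1), a foliation leaving $\cA$ invariant has degree at least $5N/3$.
With Lemma \ref{lem:local}(4) this gives $V_4 = 0$ and the bounds on $g$.
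The forms exist by Lemma \ref{lem:conjugate}.
\end{proof}

We fix such $\omega$, $\omega'$ and $g$, and use the symbols $\eta,h$ and $\eta',h'$ accordingly.
Put
\[
\eps = \sum_p \binom{m_p-1}{2} - 6N^2 ,
\]
the sum being over all multiple points. Keeping only the points of $\Sigma$ we get
\begin{equation} \label{eq:eps lower}
\eps \geq 6\delta + \sum_{p \in \Sigma} \frac{(k_p-1)(13k_p-2)}{2} \geq 6\delta + 6\kappa \geq 0.
\end{equation}
On the other hand, Lemma \ref{lem:foliation}(2) with $r = 3N-2-g$ becomes
\begin{equation} \label{eq:eps upper}
\eps \leq \frac{N^2 - 13N + 6}{2} + g(g - N + 3).
\end{equation}

\begin{prop} \label{prop:wedge}
If $\omega \wedge \omega' \neq 0$, then at least $3N+3$ lines $\ell \in \cA$ satisfy $\sum_{p \in \Sigma \cap \ell} k_p \geq N + 1$.
\end{prop}

\begin{proof}
By \eqref{eq:eta}, near a general point of a line of $\cA$ we have
\[
\eta \wedge \eta' = \tfrac15 f\, df \wedge (h\,dh' - j h'\,dh) + f^2\, dh \wedge dh' .
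\]
So $R = \eta \wedge \eta'/f$ is a nonzero polynomial of degree $(4-j)N - 3 \leq 2N - 3$.

Suppose $\sum_{p \in \Sigma \cap \ell} k_p \leq N$.
By Lemma \ref{lem:local}(3), $h|_\ell$ is a regular section of a line bundle of degree $\leq 0$,
and $h'|_\ell$ is a regular section of its $j$-th power.
Hence either $h|_\ell = 0$, or $h'|_\ell$ is a constant multiple of $(h|_\ell)^j$.
In both cases $h\,dh' - jh'\,dh$ pulls back to zero on $\ell$, and $R$ vanishes on $\ell$.
This can happen for at most $2N-3$ lines.
\end{proof}

\section{Pencils} \label{sec:pencils}

In this section we assume $\omega \wedge \omega' = 0$.

By the theorem of Castelnuovo--de Franchis \cite{BHPV}*{Chapter IV},
$\omega$ and $\omega'$ are pulled back by a morphism $Y \to C$ with connected fibers onto a curve of genus $\geq 2$.
The group $\mu_5$ preserves the foliation of $\omega$, so it acts on $C$, and the action is non-trivial.
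The curves lying over $\Delta$ are contracted in $C$, because $\omega$ restricts to zero on them.
Hence we get a morphism $X \to C/\mu_5 \cong \bP^1$ with connected fibers that contracts every component of $\Delta$.
It is given by a pencil of plane curves of some degree $d$ with irreducible general member.
In particular:
\begin{equation} \label{eq:primitive}
\text{no two distinct members are divisible by the same integer $\geq 2$.}
\end{equation}

Let $d_p$ be the degree of $E_p \to \bP^1$.
The base points of the pencil are the $p \in \Sigma$ with $d_p > 0$.
The pencil becomes a morphism on the blow-up $X'$ of $\bP^2$ at these points.
Intersection numbers are taken on $X'$ from now on, and plane curves are identified with their strict transforms.
Put $x_p = N d_p/d$.
A fiber has intersection number zero with itself and with $\Delta$. This gives
\begin{equation} \label{eq:x}
\sum_{p \in \Sigma} x_p^2 = \sum_{p \in \Sigma} k_p x_p = N^2, \qquad
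\sum_{p \in \Sigma} (k_p - x_p)^2 = \delta .
\end{equation}
By the Cauchy--Schwarz inequality the sum of $k_p^2$ over the base points is at least $N^2$.
As $k^2 \leq 2k(k-1)$ for $k \geq 2$, the number $q$ of base points with $k_p = 1$ satisfies
\begin{equation} \label{eq:q}
q \geq N^2 - 2\kappa .
\end{equation}

Write $C$ as $v^5 = \prod_{c=1}^s (t - t_c)^{\nu_c}$ with $1 \leq \nu_c \leq 4$, unramified at infinity,
where $v$ has the same character as $w$.
Let $e_c \in \{1,\dots,4\}$ be the inverse of $\nu_c$ modulo $5$, and let $\Phi_c$ be the fiber over $t_c$.
Then $\sum_c \nu_c \Phi_c \equiv \Delta \pmod 5$ as divisors.
So every line of $\cA$ lies in some $\Phi_c$, with multiplicity $\equiv e_c \pmod 5$,
and the other components of $\Phi_c$ have multiplicities divisible by $5$.
We call $c$ the \emph{color} of the line.
Let $\Delta_c$ be the sum of the lines of color $c$, let $n_c$ be their number,
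and let $m_{p,c}$ be the number of those through $p$.
Lines of different colors meet only at base points.

For a base point $p$ we have
\begin{gather}
m_{p,c} \equiv \nu_c d_p \pmod 5, \qquad e_c m_{p,c} \leq d_p, \label{eq:local} \\
20k_p - 10 \geq (4s - 10) d_p + \sum_c (e_c - 1) m_{p,c}. \label{eq:Hurwitz}
\end{gather}
We obtain \eqref{eq:local} by intersecting $\Phi_c$ with $E_p$.
The inequality \eqref{eq:Hurwitz} is the Riemann--Hurwitz formula for the map of degree $d_p$ from the preimage of $E_p$ in $Y$ to $C$.
This preimage is a $\mu_5$-cover of $E_p$ with $5k_p$ branch points,
and the map has ramification index at least $e_c$ at the point corresponding to a line of color $c$.

\begin{prop} \label{prop:three fibers}
We have $s = 3$, and $(e_1,e_2,e_3)$ is $(1,1,2)$ or $(1,3,3)$ up to order.
\end{prop}

For related bounds on the number of completely reducible members of a pencil see \cite{PY} and \cite{Yuzvinsky}.
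Here no $\Phi_c$ is known to be a union of lines.

\begin{proof}
We have $s \geq 3$ since $C$ has genus $2s-4$.
By \eqref{eq:budget} we have $\kappa < N^2/6$, so $q > 2N^2/3$ by \eqref{eq:q}.

Suppose $s \geq 4$.
At a base point with $k_p = 1$, \eqref{eq:Hurwitz} gives $d_p = 1$, and then \eqref{eq:local} gives $m_{p,c} = 1$ for all $c$.
So $s = 5$.
It follows that $m_{p,c} \leq d_p \leq 2k_p - 1$ at every base point.
By Lemma \ref{lem:frame}(1), the sum of $t_{\ell\ell'} - 1/3$ over the ordered pairs of lines of different colors is at most $0$.
By Lemma \ref{lem:frame}(2) and $t_{\ell\ell'} \leq 1$, the pairs meeting at a base point $p$ contribute at least
\[
\frac{m_p^2}{2} - \sum_c m_{p,c}^2 - \frac13 \Bigl( m_p^2 - \sum_c m_{p,c}^2 \Bigr)
\geq \frac{m_p^2}{6} - \frac23 m_p (2k_p - 1) = \frac56 k_p (4 - 3k_p).
\]
Hence $q \leq \sum_{k_p \geq 2} k_p(3k_p - 4) \leq 3\kappa < N^2/2$, a contradiction.

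So $s = 3$.
The form $\omega$ comes from a form $v P(t)\,dt/\prod_c (t-t_c)$ on $C$, with $P$ a nonzero polynomial.
Regularity at infinity forces $\sum_c \nu_c = 5$.
So $(\nu_c)$ is $(1,1,3)$ or $(1,2,2)$.
\end{proof}

\section{Proof of the main theorems} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:alternative}]
If $\omega \wedge \omega' \neq 0$, then (1) is Proposition \ref{prop:wedge}.
Otherwise Proposition \ref{prop:three fibers} applies, and the linear relation among the equations of $\Phi_1,\Phi_2,\Phi_3$ gives (2).
\end{proof}

For the rest of this section we assume $N \leq 12$, and we derive a contradiction in each of the three cases.
Since $6 \leq N \leq 12$, we have
\begin{equation} \label{eq:B}
B \leq 5N, \qquad B \leq \tfrac{5}{12} N^2, \qquad \kappa \leq 12 .
\end{equation}
In particular $k_p \leq 4$ for all $p \in \Sigma$.
Put $i = g - N + 3$.
As $N^2 - 13N + 6 \leq -6$, the inequalities \eqref{eq:eps lower} and \eqref{eq:eps upper} give
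\begin{equation} \label{eq:key}
\eps + 3 \leq gi, \qquad i \geq 1 .
\end{equation}

\begin{lem} \label{lem:case0}
The case $\omega \wedge \omega' \neq 0$ does not occur.
\end{lem}

\begin{proof}
By \eqref{eq:count},
\[
E := \sum_\ell (2N - 1 - n_\ell) = \sum_p m_p(m_p-2) - 15N^2 .
\]
Corollary \ref{cor:Langer} gives $E \leq 2B \leq 10N$.
We also have $E \leq 3\eps$.
Indeed, $m(m-2) \leq 3\binom{m-1}{2}$ for all $m \geq 2$, which takes care of the points outside $\Sigma$.
The remaining terms add up to $15\delta + 10\kappa$ in $E$ and to at least $6\delta + 6\kappa$ in $\eps$.

By Proposition \ref{prop:wedge} and \eqref{eq:count}, there are $3N+3$ lines with
$n_\ell \leq 5N - 1 - 3(N+1) = 2N - 4$.
The other $2N-3$ lines have $n_\ell \leq 3N - 1 - g$ by Lemma \ref{lem:foliation}(1).
Hence
\[
E \geq 9(N+1) + (2N-3)(i-3) = (2i+3)N + 18 - 3i .
\]
If $i \geq 4$, this gives $E \geq 11N + 6 > 10N$.
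If $i \leq 3$, then $g \leq N$, and it gives $E > 3iN \geq 3gi > 3\eps$ by \eqref{eq:key}.
\end{proof}

\begin{lem} \label{lem:case133}
The case $(e_1,e_2,e_3) = (1,3,3)$ does not occur.
\end{lem}

\begin{proof}
Here $(\nu_c) = (1,2,2)$.
At a base point, \eqref{eq:local} and \eqref{eq:Hurwitz} give $m_{p,2} \equiv m_{p,3} \pmod 5$ and
\[
4 \max(m_{p,2}, m_{p,3}) + \min(m_{p,2}, m_{p,3}) \leq 10k_p - 5 .
\]
If $k_p = 1$ this implies $m_{p,1} \geq 3$.
So $n_1(n_1 - 1) \geq 6q \geq 5N^2$ by \eqref{eq:q}, \eqref{eq:budget} and \eqref{eq:B}.

Let $S$ be the set of base points with $m_{p,2} \neq m_{p,3}$, and suppose $S \neq \emptyset$.
A point $p \in S$ has $k_p \geq 3$ and $m_{p,1} \leq 5k_p - 5$, and if $k_p = 3$ then $m_{p,1} \geq 8$.
Since $\kappa \leq 12$, the set $S$ consists of one point, or of two points with $k_p = 3$.
So at most $20$ lines of color $1$ meet $S$.
On the other hand $\kappa \geq 6$ forces $N \geq 10$ by \eqref{eq:budget}, so $n_1 > 20$.
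Thus some line of color $1$ avoids $S$.

The class $M = \Delta_2 - \Delta_3$ is orthogonal to the fibers and to all lines of color $1$.
Intersecting it with a line of color $1$ that avoids $S$, we get $n_2 = n_3$.
Intersecting it with a fiber, we get $\sum_{p \in S} d_p (m_{p,2} - m_{p,3}) = 0$, so $S$ has two points.
Then some line of color $1$ passes through exactly one of them, and it is not orthogonal to $M$.
Hence $S = \emptyset$.

Intersecting $M$ with a fiber now gives $n_2 = n_3$, so $\Delta_2$ and $\Delta_3$ are linearly equivalent.
They are disjoint, so $\Delta_2^2 = \Delta_3^2 = 0$.
If both are zero, then $\Phi_2$ and $\Phi_3$ are divisible by $5$.
Otherwise Zariski's lemma \cite{BHPV}*{Chapter III} gives $\Phi_2 = e\Delta_2$ and $\Phi_3 = e\Delta_3$ with $e \equiv 3 \pmod 5$.
Both conclusions contradict \eqref{eq:primitive}.
\end{proof}

It remains to treat $(e_1,e_2,e_3) = (1,1,2)$, that is, $(\nu_c) = (1,1,3)$.
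By \eqref{eq:local} and \eqref{eq:Hurwitz}, a base point with $k_p = 1$ is of one of two kinds.
\begin{itemize}
\item $d_p = 2$ and $(m_{p,1},m_{p,2},m_{p,3}) = (2,2,1)$.
We call these base points \emph{ordinary}, and denote their number by $a$.
\item $d_p = 5$ and the five lines have the same color.
We denote the number of these points by $b$.
\end{itemize}
All base points that are not ordinary, including those with $k_p \geq 2$, are called \emph{exceptional}.
We write $\sum'$ for a sum over the exceptional points.

\begin{lem} \label{lem:small degree}
In the case $(1,1,2)$ we have
\[
d \leq 3N - 4, \qquad b + \kappa \leq B/5, \qquad b + \kappa < N, \qquad {\sum}' x_p^2 \leq N^2/3 .
\]
\end{lem}

\begin{proof}
Put $y = N/d$. By \eqref{eq:x},
\begin{equation} \label{eq:deviation}
a(1-2y)^2 + b(1-5y)^2 \leq \delta .
\end{equation}

Suppose $y < 1/4$. Then $a \leq 4\delta$.
Let $c$ be a most frequent color and put $u = n - n_c \leq 2n/3$.
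By \eqref{eq:primitive} we have $u > 0$.
Counting the pairs formed by a line of color $c$ and a line of another color, we get
\[
u(n-u) \leq 6a + \tfrac{25}{4} \sum_{k_p \geq 2} k_p^2 \leq 24\delta + \tfrac{25}{2}\kappa \leq \tfrac{16}{5} B \leq 16N < 4(n-4).
\]
So $u \leq 3$.
By \eqref{eq:local}, the three numbers $m_{p,1},m_{p,2},m_{p,3}$ at a base point are either all divisible by $5$ or all prime to $5$.
Hence a base point never lies on exactly one of these $u$ lines.
A line of color $c$ can therefore meet them only at their mutual intersection points.
This is impossible if $u = 1$ or if they form a triangle.
In the remaining case all lines of $\cA$ are concurrent, contrary to our assumption.
Thus $y \geq 1/4$.

If $y \leq 3/8$, then \eqref{eq:deviation} and \eqref{eq:q} give $\delta \geq (N^2 - 2\kappa)/16$.
So $\frac{15}{2}\delta + 5\kappa \geq \frac{15}{32} N^2 > B$, contradicting \eqref{eq:budget}.
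Likewise, if $N \leq 8$ and $y \leq 2/5$, then $\delta \geq (N^2 - 2\kappa)/25$ and $\frac{15}{2}\delta + 5\kappa \geq \frac{3}{10}N^2 > B$.
So $d < 8N/3$ always, and $d < 5N/2$ if $N \leq 8$.
It follows that $d < 3N - 3$.

Since $y > 3/8$, \eqref{eq:deviation} gives $b \leq \frac{64}{49}\delta \leq \frac32 \delta$.
Hence $b + \kappa \leq B/5 \leq N$.
The equality $b + \kappa = N$ would force $N = 12$, $\delta = 0$ and $\kappa = 12$.
Then $\eps \geq 72$ by \eqref{eq:eps lower}, while $g \leq 14$ gives $gi \leq 70$. This contradicts \eqref{eq:key}.

Finally, from $x_p^2 \leq 2k_p^2 + 2(k_p - x_p)^2$ we get
\[
{\sum}' x_p^2 \leq 2(b + 2\kappa) + 2\delta \leq 5\delta + 4\kappa \leq \tfrac45 B \leq N^2/3 . \qedhere
\]
\end{proof}

The curve $C$ has genus $2$, and its holomorphic $1$-forms have the characters of $v$ and $v^2$.
So $j = 2$, and $\omega'$ is the pull-back of a multiple of
\begin{equation} \label{eq:base form}
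(t-t_1)^{-3/5} (t-t_2)^{-3/5} (t-t_3)^{-4/5}\, dt .
\end{equation}
Let $G$ be the divisorial part of the zero scheme of $\eta'$.
It has degree $g$ and is supported on fibers.
For a fiber $Z$, let $G_Z$ be the part of $G$ supported on $Z$, and let $g_Z$ be its degree.

Let $p$ be a base point.
Since $\omega'$ does not restrict to zero on the preimage of $E_p$,
the proof of Lemma \ref{lem:local}(3) shows that $\eta'$ vanishes at $p$ to order exactly $3k_p - 1$.
The foliation is singular at $p$, so
\begin{equation} \label{eq:mult G}
\mult_p G \leq 3k_p - 2 .
\end{equation}

\begin{lem} \label{lem:each fiber}
In the case $(1,1,2)$ we have $g_Z \leq N - 3$ for every fiber $Z$.
\end{lem}

\begin{proof}
Let $\Gamma$ be an effective divisor of degree $\gamma$ supported on a fiber $Z$,
and let $\mu_p$ be its multiplicities at the base points.
We use three relations.
\begin{enumerate}
\item[(a)] $\gamma N = \sum_p x_p \mu_p$, since $\Gamma \cdot Z = 0$.
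\item[(b)] $\gamma N = \sum_p k_p \mu_p$ if $Z$ is none of the $\Phi_c$, since then $\Gamma \cdot \Delta = 0$.
\item[(c)] $\sum_p \mu_p(\mu_p - 1) \leq \gamma(\gamma-1)$ if $\Gamma$ is reduced, by intersecting $\Gamma$ with a general polar.
\end{enumerate}

Assume $Z = \Phi_c$.
The only components of $Z$ through an ordinary point are lines of $\cA$ of multiplicity exactly $e_c$.
By \eqref{eq:base form}, $h'$ does not vanish identically on such a line, so the line is not in $G$.
Hence $G_Z$ contains no ordinary point.
By (a), \eqref{eq:mult G} and Lemma \ref{lem:small degree},
\[
g_Z^2 \leq \frac{1}{N^2} {\sum}' x_p^2 \cdot {\sum}' (3k_p - 2)^2 \leq \frac13 \cdot 9(b + \kappa) \leq \frac{N(N-6)}{2} < (N-3)^2 .
\]

Now assume that $Z$ is none of the $\Phi_c$.
A component of multiplicity $\geq 3$ contains no ordinary point.
For such a component, (b) and $\mu_p \leq \gamma$ would give $N \leq \sum' k_p \leq b + \kappa$, which is false.
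So $Z = Z_1 + 2Z_2$ with $Z_1 + Z_2$ reduced.
The form \eqref{eq:base form} has no zero outside the $t_c$, so $G_Z = Z_2$.

Suppose $Z_1 = 0$. Then all $d_p$ are even.
Let $\Gamma$ be the reduced sum of the components of $\Phi_3$ of odd multiplicity; it is nonzero by \eqref{eq:primitive}.
All $\mu_p$ are even, and they vanish at the ordinary points.
So $\sum_p \mu_p^2 \leq 2\sum_p \mu_p(\mu_p - 1) < 2\gamma^2$ by (c).
Then (a) gives $\gamma^2 N^2 \leq (N^2/3) \cdot 2\gamma^2$, which is absurd.

Hence $Z_1 \neq 0$, and we take $\Gamma = Z_1$.
At an ordinary point $\mu_p$ is $0$ or $2$.
By (b) and (c),
\[
\gamma(N + 1 - \gamma) \leq \sum_p \mu_p (k_p + 1 - \mu_p) \leq {\sum}' \Bigl\lfloor \frac{(k_p+1)^2}{4} \Bigr\rfloor \leq b + \kappa < N .
\]
So $\gamma \geq N+1$, and $2g_Z = d - \gamma \leq 2N - 5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $N \leq 12$.
By Lemmas \ref{lem:case0}--\ref{lem:case133} and Proposition \ref{prop:three fibers} we are in the case $(1,1,2)$.

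We claim that there is a set of fibers for which the sum $g'$ of the $g_Z$ satisfies
\[
g'(g - g') \geq gi/3 .
\]
If some fiber has $g_Z \geq g/3$, take this fiber alone; we have $g - g_Z \geq i$ by Lemma \ref{lem:each fiber}.
Otherwise we can arrange $g/3 \leq g' \leq 2g/3$, and then $g'(g-g') \geq 2g^2/9$.
This suffices, because $g \leq 4N/3 - 2$ and $N \geq 6$ give $i \leq N - 3 = g - i$.

Let $G'$ be the sum of the corresponding $G_Z$.
The divisors $G'$ and $G - G'$ are disjoint on $X'$.
So by \eqref{eq:mult G},
\[
g'(g - g') = \sum_p \mult_p G' \cdot \mult_p (G - G') \leq \sum_{p \in \Sigma} \Bigl\lfloor \frac{(3k_p-2)^2}{4} \Bigr\rfloor .
\]
For $k_p = 1,2,3,4$ the terms on the right are $0,4,12,25$,
while the corresponding terms in \eqref{eq:eps lower} are $0,12,37,75$.
Hence $gi \leq 3g'(g-g') \leq \eps$, contradicting \eqref{eq:key}.
Therefore $N \geq 13$.
\end{proof}

\section{Examples} \label{sec:examples}

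\begin{example}
The Hesse arrangement of $12$ lines has eigenvalues of order $4$ (see \cite{PS}),
so the bound in Corollary \ref{cor:main} cannot be lowered.
Five concurrent lines have eigenvalues of order $5$, so concurrent arrangements must be excluded.
\end{example}

The next example concerns numerical data only. We do not claim that these data are realized.

\begin{example}
Consider $5N$ lines with $N^2$ quintuple points, $N$ of them on each line, and otherwise only double points.
Then $\delta = \kappa = \eps = 0$.
These data satisfy Corollary \ref{cor:Langer} and Lemma \ref{lem:budget} as soon as $N \geq 6$.
So those two inequalities alone exclude order $5$ only for $n < 30$.

With $g = 0$ the data satisfy \eqref{eq:eps upper} exactly when $N \geq 13$.
They would be the data of an identity $f_1 + f_2 + f_3^2 = 0$ of degree $2N$ all of whose base points are ordinary.
The first case that our argument does not reach is such an identity with $26 + 26 + 13$ lines and $169$ quintuple points.
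\end{example}

\begin{bibdiv}
\begin{biblist}

\bib{BHPV}{book}{
  author={Barth, W.},
  author={Hulek, K.},
  author={Peters, C.},
  author={Van de Ven, A.},
  title={Compact complex surfaces},
  edition={2},
  publisher={Springer-Verlag, Berlin},
  date={2004},
}

\bib{DP}{article}{
  author={Dimca, Alexandru},
  author={Papadima, Stefan},
  title={Finite Galois covers, cohomology jump loci, formality properties, and multinets},
  journal={Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)},
  volume={10},
  date={2011},
  pages={253--268},
}

\bib{dPW}{article}{
  author={du Plessis, A. A.},
  author={Wall, C. T. C.},
  title={Application of the theory of the discriminant to highly singular plane curves},
  journal={Math. Proc. Cambridge Philos. Soc.},
  volume={126},
  date={1999},
  pages={259--266},
}

\bib{DSW}{article}{
  author={Dvir, Zeev},
  author={Saraf, Shubhangi},
  author={Wigderson, Avi},
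  title={Improved rank bounds for design matrices and a new proof of Kelly's theorem},
  journal={Forum Math. Sigma},
  volume={2},
  date={2014},
  pages={e4},
}

\bib{Langer}{article}{
  author={Langer, Adrian},
  title={Logarithmic orbifold Euler numbers of surfaces with applications},
  journal={Proc. London Math. Soc. (3)},
  volume={86},
  date={2003},
  pages={358--396},
}

\bib{LY}{article}{
  author={Libgober, Anatoly},
  author={Yuzvinsky, Sergey},
  title={Cohomology of the Orlik--Solomon algebras and local systems},
  journal={Compositio Math.},
  volume={121},
  date={2000},
  pages={337--361},
}

\bib{GIT}{book}{
  author={Mumford, D.},
  author={Fogarty, J.},
  author={Kirwan, F.},
  title={Geometric invariant theory},
  edition={3},
  publisher={Springer-Verlag, Berlin},
  date={1994},
}

\bib{PS}{article}{
  author={Papadima, Stefan},
  author={Suciu, Alexander I.},
  title={The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy},
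  journal={Proc. London Math. Soc. (3)},
  volume={114},
  date={2017},
  pages={961--1004},
}

\bib{PY}{article}{
  author={Pereira, J. V.},
  author={Yuzvinsky, Sergey},
  title={Completely reducible hypersurfaces in a pencil},
  journal={Adv. Math.},
  volume={219},
  date={2008},
  pages={672--688},
}

\bib{Schenck}{article}{
  author={Schenck, Henry K.},
  title={A rank two vector bundle associated to a three arrangement, and its Chern polynomial},
  journal={Adv. Math.},
  volume={149},
  date={2000},
  pages={214--229},
}

\bib{XYZ}{article}{
  author={Xie, Baiting},
  author={Yu, Chenglong},
  author={Zheng, Zhiwei},
  title={Monodromy eigenvalues of Milnor fibers for line arrangements},
  date={2026},
  note={Preprint, arXiv:2609.06416},
}

\bib{Yoshinaga}{article}{
  author={Yoshinaga, Masahiko},
  title={Double coverings of arrangement complements and $2$-torsion in Milnor fiber homology},
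  journal={Eur. J. Math.},
  volume={6},
  date={2020},
  pages={1097--1109},
}

\bib{Yuzvinsky}{article}{
  author={Yuzvinsky, Sergey},
  title={A new bound on the number of special fibers in a pencil of curves},
  journal={Proc. Amer. Math. Soc.},
  volume={137},
  date={2009},
  pages={1641--1648},
}

\end{biblist}
\end{bibdiv}
\end{document}
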